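\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{para}[subsection]{}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\gid}{\mathsf{i}}
\newcommand{\ob}{\operatorname{\mathsf{ob}}}
\newcommand{\op}{\mathsf{op}}
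\newcommand{\rev}{\mathsf{rev}}
\newcommand{\SET}{\mathrm{SET}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\LG}{{}_{\V}\mathrm{GCAT}}
\newcommand{\RG}{\mathrm{GCAT}_{\W}}
\newcommand{\BG}{{}_{\V}\mathrm{GCAT}_{\W}}
\newcommand{\GBif}{\mathsf{GBif}}
\newcommand{\CV}{{}_{\V}\C}
\newcommand{\CW}{\C_{\W}}
\newcommand{\dg}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\large\textbf{Graded categories and their total categories:\\
A short proof of the exponential law over non-symmetric bases}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For categories graded by arbitrary monoidal categories $\V$ and $\W$, Lucyshyn-Wright constructed functor categories with values in a $\V$-$\W$-bigraded category, and proved that these functor categories and the bigraded product both represent graded bifunctors. In this paper, we give a short and elementary proof of that theorem. We attach to each graded category an ordinary category, its \textit{total category}, whose morphisms are graded morphisms labelled by words of grades. This construction turns the bigraded product into the cartesian product, bigraded squares into commutative squares, and graded transformations into natural transformations. The theorem then follows from the corresponding facts about ordinary functors of two variables. The bases need not be strict, and the conclusion is the original one: isomorphisms of categories, 2-natural in all three variables.
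\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In a category \textit{graded} by a monoidal category $\V$, each morphism has an object of $\V$ as its grade, grades multiply under composition, and morphisms can be reindexed along the morphisms of $\V$. The notion is due to Wood \cite{Wood}, and it is also studied under the names \textit{procategory} \cite{KLSS} and \textit{locally graded category} \cite{Levy}. Both $\V$-enriched categories and categories with an action of $\V$ are examples.

The usual construction of enriched functor categories needs a symmetry on the base, or a substitute such as a normal duoidal structure \cite{Ke:Ba,GaLf}. Lucyshyn-Wright \cite{LW} showed that nothing of the kind is needed when the codomain is graded on two sides, as $\V$ itself always is. Let $\V$ and $\W$ be any monoidal categories, and let $\A$ be a left $\V$-graded category, $\B$ a right $\W$-graded category, and $\C$ a $\V$-$\W$-bigraded category. The main theorem of \cite{LW} (8.3, 9.12 and 10.2 there, combined in 10.4) says that the graded functors $\B\to\C$ form a left $\V$-graded category $[\B,\C]$, that the graded functors $\A\to\C$ form a right $\W$-graded category $[\A,\C]$, and that there are isomorphisms
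$$\LG(\A,[\B,\C])\;\cong\;\GBif(\A,\B;\C)\;\cong\;\RG(\B,[\A,\C]),$$
$$\BG(\A\boxtimes\B,\C)\;\cong\;\GBif(\A,\B;\C),$$
2-natural in $\A$, $\B$ and $\C$. Here $\GBif$ is the category of graded bifunctors and $\boxtimes$ is the bigraded product.

The obstacle to a proof is that graded composition is associative and unital only up to reindexing, so that a graded category has no commutative diagrams in the usual sense. In \cite{LW} diagrams are obtained by embedding each graded category in an actegory, constructed as a free enriched cocompletion under copowers \cite[\S 6, \S 14]{LW}. The proof goes on to develop a calculus of \textit{bigraded squares} and their diagonals, with results on identities, preservation, reindexing and pasting \cite[7.7--7.10]{LW}, and it treats 2-cells by means of generating sets of graded morphisms \cite[8.2, 9.11]{LW}.

In this paper, we replace all of this by one elementary construction. We label each graded morphism by a word whose tensor product is its grade. Since words multiply strictly, the labelled morphisms of $\C$ form an ordinary category $\T\C$, with the same objects as $\C$. No quotient is taken, so nothing is lost: graded functors are exactly the ordinary functors that respect labels and reindexing. Labelling the two grades of a bigraded morphism by separate words, we get
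$$\T(\A\boxtimes\B)=\T\A\times\T\B,$$
and a bigraded square is just a commutative square in $\T\C$. Pasting squares and taking diagonals therefore need no justification. What remains is to check compatibility with reindexing, and a single formula, \ref{prop:dict}(4), does this both for functor categories and for bifunctors.

We now comment on earlier work. The theorem and all the notions in its statement come from \cite{LW}, but we use none of the results of that paper, and we do not revisit its applications to modules and duoidal categories. It is noted in \cite[3.3, 3.7, \S 8]{LW} that the defining equations lose their unitors and associators when the bases are strict, and the theory was first announced for a strict base \cite{LW:CT}. The use of words is Mac Lane's device for strictifying a monoidal category \cite[XI.3]{MacL}; we include a direct proof of the small part of it that we need. It is folklore that a category graded by a monoid is an ordinary category with a functor to that monoid. Patterson \cite{Pat} describes graded categories as double functors, and $\T\C$ is a strict, one-dimensional relative of the double categories of elements studied in \cite{Pare,Ark}. External products of enriched categories appear in \cite[\S 4.2]{BLM}, and for enriched $\infty$-categories there are analogues of both $\boxtimes$ and $[\A,\C]$; see \cite[\S 8]{RZ} and \cite[\S 3.1]{GH}. Our contribution is the reduction of the theorem, for arbitrary bases, to ordinary category theory by way of $\T$.

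The paper is organized as follows. In \S\ref{sec:background} we recall the definitions, and in \S\ref{sec:total} we construct total categories. In \S\ref{sec:func} we obtain the graded functor categories, in \S\ref{sec:bif} we show that the bigraded product represents graded bifunctors, and in \S\ref{sec:reln} we complete the proof of the theorem (\ref{thm:main}). An appendix (\S\ref{sec:words}) contains the lemma on words.

\begin{para}[\textbf{Size conventions and notation}]\label{para:size}
Categories, monoidal categories and graded categories are small relative to a fixed universe $\SET$, and none of our constructions leaves $\SET$. As the universe is arbitrary, the results also cover the huge graded categories of \cite[8.4]{LW}. In a monoidal category we write $\cdot$ for composition, $I$ for the unit, $a:(Z\otimes Y)\otimes X\to Z\otimes(Y\otimes X)$ for the associator, and $\ell,r$ for the unitors. We use the triangle axiom and its standard consequences \cite{Ke:Coh}:
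\begin{equation}\label{eq:units}
(1\otimes\ell)\cdot a=r\otimes 1,\qquad \ell\cdot a=\ell\otimes 1,\qquad (1\otimes r)\cdot a=r,\qquad \ell_I=r_I .
\end{equation}
\end{para}

\section{Background I: Graded and bigraded categories}\label{sec:background}

\begin{para}[\textbf{Graded categories}]\label{para:graded}
A \textbf{(left) $\V$-graded category} $\C$ has a set of objects and, for all objects $A,B$ and each $X\in\ob\V$, a set $\C(X,A;B)$ of \textit{graded morphisms $A\to B$ of grade $X$}. It has three operations. A graded morphism $f:A\to B$ of grade $X$ has a \textit{reindexing} $\alpha^*f:A\to B$ of grade $X'$ along each $\alpha:X'\to X$ in $\V$. It has a \textit{composite} $g\circ f:A\to C$ of grade $Y\otimes X$ with each $g:B\to C$ of grade $Y$. Each object has an \textit{identity} $\gid_A$ of grade $I$. The axioms are
\begin{enumerate}
\item[(I)] $1^*f=f$ and $(\beta\cdot\alpha)^*f=\alpha^*\beta^*f$;
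\item[(II)] $\beta^*g\circ\alpha^*f=(\beta\otimes\alpha)^*(g\circ f)$;
\item[(III)] $(h\circ g)\circ f=a^*(h\circ(g\circ f))$;
\item[(IV)] $f\circ\gid_A=r^*f$ and $\gid_B\circ f=\ell^*f$.
\end{enumerate}
A \textbf{graded functor} $F:\C\to\D$ acts on objects and graded morphisms, preserving grades and the three operations. A \textbf{graded-natural transformation} $\theta:F\Rightarrow G$ is a family $\theta_A:FA\to GA$ of grade $I$ such that
\begin{equation}\label{eq:nat}
(\ell^{-1})^*(\theta_B\circ Ff)=(r^{-1})^*(Gf\circ\theta_A)
\end{equation}
for every graded morphism $f:A\to B$. Vertical composites have components $(\ell_I^{-1})^*(\theta'_A\circ\theta_A)$, and whiskering is componentwise. This gives the 2-category $\LG$.
\end{para}

\begin{para}[\textbf{Bigraded categories}]\label{para:bigraded}
Throughout, we write $\U:=\W^\rev$ for $\W$ with its tensor product reversed. A \textbf{right $\W$-graded category} is a left $\U$-graded category, and a \textbf{$\V$-$\W$-bigraded category} is a left $(\V\times\U)$-graded category. Their 2-categories are $\RG$ and $\BG$. In the second coordinate of a grade, $\otimes,a,\ell,r$ always refer to $\U$.

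A bigraded category $\C$ has an underlying left $\V$-graded category $\CV$ with the same objects and identities. Its graded morphisms of grade $X$ are those of $\C$ of grade $(X,I)$. Reindexing along $\alpha$ is $(\alpha,1)^*$, and the composite of $f$ and $g$ is $(1,\iota)^*(g\circ f)$, where $\iota=\ell_I^{-1}=r_I^{-1}$. The axioms are inherited from $\C$ because $a\cdot(\iota\otimes1)\cdot\iota=(1\otimes\iota)\cdot\iota$ and $\ell\cdot\iota=r\cdot\iota=1$. In the same way, the grades $(I,Y)$ give a right $\W$-graded category $\CW$.

The \textbf{bigraded product} of $\A\in\LG$ and $\B\in\RG$ is the bigraded category $\A\boxtimes\B$ whose objects are pairs $(A,B)$, and whose graded morphisms of grade $(X,Y)$ are pairs $(f,g)$ with $f$ of grade $X$ in $\A$ and $g$ of grade $Y$ in $\B$. The operations are defined, and the axioms hold, coordinatewise. Acting coordinatewise on 1-cells and 2-cells too, we obtain a 2-functor $\boxtimes:\LG\times\RG\to\BG$.
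\end{para}

\begin{para}[\textbf{Bigraded squares}]\label{para:square}
In a bigraded category $\C$, consider graded morphisms
\begin{equation}\label{eq:shape}
\vcenter{\xymatrix{
C \ar[d]_f \ar[r]^g & C' \ar[d]^{f'}\\
D \ar[r]_{g'} & D'
}}
\end{equation}
where $f,f'$ have grade $(X,I)$ and $g,g'$ have grade $(I,Y)$. We call $(f,f',g,g')$ a \textbf{bigraded square} if
\begin{equation}\label{eq:square}
(r^{-1},\ell^{-1})^*(f'\circ g)=(\ell^{-1},r^{-1})^*(g'\circ f),
\end{equation}
both sides being of grade $(X,Y)$. This is the definition of \cite[7.1]{LW} written out, as it is in \cite[7.3, 7.5]{LW}: the two sides are the two paths around the diagram drawn there.

Exchanging the factors $\V$ and $\U$ merely exchanges the two sides of \eqref{eq:square}. So each statement below has a mirror image, with the same proof, in which $\A$ and $\B$ trade roles.
\end{para}

\section{Total categories}\label{sec:total}

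\begin{defn}\label{defn:degree}
A \textbf{degree monoid} for $\V$ is a monoid $M$, with unit $e$, equipped with a surjection $|{-}|:M\to\ob\V$ such that $|e|=I$, and with isomorphisms $\delta_{t,u}:|tu|\to|t|\otimes|u|$ such that, for all $s,t,u\in M$,
\begin{gather}
a\cdot(\delta_{s,t}\otimes1)\cdot\delta_{st,u}=(1\otimes\delta_{t,u})\cdot\delta_{s,tu},\label{eq:D1}\\
\delta_{u,e}=r^{-1},\qquad\delta_{e,u}=\ell^{-1}.\label{eq:D2}
\end{gather}
\end{defn}

Every monoidal category has a degree monoid, namely the monoid of words in its objects, with $\delta$ given by rebracketing (Lemma \ref{lem:words}). We fix a degree monoid $M$ for $\V$.

\begin{para}[\textbf{The total category}]\label{para:total}
Let $\C$ be a $\V$-graded category. Its \textbf{total category} $\T\C$ has the objects of $\C$. A morphism $A\to B$ is a pair $\dg{u}{f}$ with $u\in M$ and $f\in\C(|u|,A;B)$, and we call $u$ its \textbf{degree}. The identities are the $\dg{e}{\gid_A}$, and composition, written as juxtaposition, is
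$$\dg{t}{g}\dg{u}{f}:=\dg{tu}{\delta_{t,u}^*(g\circ f)}.$$
This is an ordinary category. Indeed, by (I)--(III), the two composites of $\dg{s}{h}$, $\dg{t}{g}$, $\dg{u}{f}$ have degree $stu$ and are the reindexings of $h\circ(g\circ f)$ along the two sides of \eqref{eq:D1}. The unit laws follow from (I), (IV) and \eqref{eq:D2}.

Given $u'\in M$ and $\alpha:|u'|\to|u|$, the \textbf{reindexing} of $\dg{u}{f}$ is $\alpha^*\dg{u}{f}:=\dg{u'}{\alpha^*f}$; the choice of $u'$ is left implicit in the notation. A functor $\T\C\to\T\D$ is \textbf{homogeneous} if it preserves degrees and all such reindexings.
\end{para}

\begin{prop}\label{prop:hom}
For $\V$-graded categories $\C$ and $\D$, the formulas $\T F\dg{u}{f}=\dg{u}{Ff}$ and $(\T\theta)_A=\dg{e}{\theta_A}$ identify $\LG(\C,\D)$ with the category of homogeneous functors $\T\C\to\T\D$ and natural transformations whose components have degree $e$.
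\end{prop}
\begin{proof}
If $|u|=|u'|$, then $\dg{u'}{f}$ is the reindexing of $\dg{u}{f}$ along an identity. Since $|{-}|$ is surjective, it follows that a map of graphs $\T\C\to\T\D$ preserves degrees and reindexing if and only if it has the form $\dg{u}{f}\mapsto\dg{u}{Ff}$ for some $F$, necessarily unique, that preserves grades and reindexing. Such a map preserves identities if and only if $F$ does. It preserves the composite $\dg{t}{g}\dg{u}{f}$ if and only if $\delta_{t,u}^*F(g\circ f)=\delta_{t,u}^*(Fg\circ Ff)$, and we may cancel the bijection $\delta_{t,u}^*$. Thus the homogeneous functors are exactly the $\T F$.

By \eqref{eq:D2}, naturality of $\T\theta$ at $\dg{u}{f}$ is equation \eqref{eq:nat}. Vertical composites agree because $\delta_{e,e}=\ell_I^{-1}$.
\end{proof}

Now fix also a degree monoid $N$ for $\U$. Then $M\times N$, with the coordinatewise structure, is a degree monoid for $\V\times\U$, and we use it to form the total categories of bigraded categories. For the rest of the paper, $\A$ is a left $\V$-graded category, $\B$ a right $\W$-graded category, and $\C$ a $\V$-$\W$-bigraded category.

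\begin{prop}\label{prop:dict}\leavevmode
\begin{enumerate}
\item[\textup{(1)}] $\T(\A\boxtimes\B)=\T\A\times\T\B$, with degrees and reindexing given coordinatewise.
\item[\textup{(2)}] $\T(\CV)$ and $\T(\CW)$ are the subcategories of $\T\C$ formed by the morphisms with degrees of the form $(u,e)$ and $(e,v)$, respectively.
\item[\textup{(3)}] In \eqref{eq:shape}, give $f,f'$ the degree $(u,e)$ and $g,g'$ the degree $(e,v)$, for any $u,v$ with $|u|=X$ and $|v|=Y$. Then $(f,f',g,g')$ is a bigraded square if and only if \eqref{eq:shape} commutes in $\T\C$.
\item[\textup{(4)}] Let $p$ in $\T(\CV)$ have degree $u$, let $q$ in $\T(\CW)$ have degree $v$, and let $\alpha:|u'|\to|u|$ and $\beta:|v'|\to|v|$. Each of the following holds in $\T\C$ whenever its composites are defined:
$$(\alpha^*p)(\beta^*q)=(\alpha,\beta)^*(pq),\qquad(\beta^*q)(\alpha^*p)=(\alpha,\beta)^*(qp).$$
\end{enumerate}
\end{prop}
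\begin{proof}
For (1), identify $\dg{(u,v)}{(f,g)}$ with $(\dg{u}{f},\dg{v}{g})$; all structure on both sides is coordinatewise. For (2), the composite of $\dg{u}{f}$ and $\dg{t}{g}$ in $\T(\CV)$ is given by $(\delta_{t,u},\iota)^*(g\circ f)$, which is their composite in $\T\C$ since $\iota=\delta_{e,e}$; likewise for $\CW$.

By \eqref{eq:D2}, the composite in $\T\C$ of morphisms of degrees $(u,e)$ and $(e,v)$ has degree $(u,v)$. It is their composite in $\C$, reindexed along $(r^{-1},\ell^{-1})$ or $(\ell^{-1},r^{-1})$ according to the order of the factors. This gives (3). By (I) and (II), it also reduces the first equation of (4) to
$$(\alpha\otimes1,1\otimes\beta)\cdot(r^{-1},\ell^{-1})=(r^{-1},\ell^{-1})\cdot(\alpha,\beta),$$
which is naturality of the unitors. The second equation is the mirror image of the first.
\end{proof}

\section{Graded functor categories}\label{sec:func}

\begin{defn}\label{defn:transf}
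Let $F,G:\B\to\CW$ be graded functors and let $X\in\ob\V$. A \textbf{graded transformation} $\phi:F\Rightarrow G$ of grade $X$ is a family $\phi_B:FB\to GB$ of grade $X$ in $\CV$ such that $(\phi_B,\phi_{B'},Fg,Gg)$ is a bigraded square for every graded morphism $g:B\to B'$ in $\B$.

Regard $\T F$ and $\T G$ as functors $\T\B\to\T\C$, by \ref{prop:dict}(2). Then \ref{prop:dict}(3) shows that, for any $u$ with $|u|=X$,
\begin{equation}\label{eq:transf}
\phi\text{ is a graded transformation}\iff\text{the }\dg{u}{\phi_B}\text{ form a natural transformation }\T F\Rightarrow\T G.
\end{equation}
\end{defn}

\begin{thm}\label{thm:func}
The graded functors $\B\to\CW$ and their graded transformations form a left $\V$-graded category $[\B,\C]$, whose operations are computed componentwise in $\CV$. Symmetrically, the graded functors $\A\to\CV$ are the objects of a right $\W$-graded category $[\A,\C]$.
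\end{thm}
\begin{proof}
Axioms (I)--(IV) hold componentwise, so we need only show that graded transformations are closed under the three operations. We use \eqref{eq:transf} throughout. The identities $\gid_{FB}$ give the identity natural transformation of $\T F$.

Let $\phi:F\Rightarrow G$ be a graded transformation of grade $|u|$, put $p_B=\dg{u}{\phi_B}$, and let $\alpha:|u'|\to|u|$. For each $q:B\to B'$ in $\T\B$, applying \ref{prop:dict}(4) with $\beta=1$ gives
$$(\T Gq)(\alpha^*p_B)=(\alpha,1)^*\big((\T Gq)\,p_B\big)=(\alpha,1)^*\big(p_{B'}\,(\T Fq)\big)=(\alpha^*p_{B'})(\T Fq).$$
So $\alpha^*\phi$ is a graded transformation.

If $\psi:G\Rightarrow H$ is a graded transformation of grade $|t|$, then the composites $\dg{t}{\psi_B}\dg{u}{\phi_B}$ are natural in $B$. This says that $\delta_{t,u}^*(\psi\circ\phi)$ is a graded transformation, and hence so is its reindexing $\psi\circ\phi$ along $\delta_{t,u}^{-1}$.
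\end{proof}

\section{Graded bifunctors and bigraded products}\label{sec:bif}

\begin{defn}\label{defn:bif}
A \textbf{graded bifunctor} $F:\A,\B\to\C$ consists of graded functors $F(-,B):\A\to\CV$ $(B\in\ob\B)$ and $F(A,-):\B\to\CW$ $(A\in\ob\A)$, agreeing on objects, such that
$$\big(F(f,B),\,F(f,B'),\,F(A,g),\,F(A',g)\big)$$
is a bigraded square for all $f:A\to A'$ in $\A$ and $g:B\to B'$ in $\B$. A morphism $F\Rightarrow G$ is a family $\theta_{AB}:F(A,B)\to G(A,B)$ of grade $(I,I)$ that is graded-natural in each variable separately. With componentwise composition, these form the category $\GBif(\A,\B;\C)$.
\end{defn}

\begin{thm}\label{thm:bif}
The formulas $F(f,B)=H(f,\gid_B)$ and $F(A,g)=H(\gid_A,g)$ define an isomorphism $H\mapsto F$ from $\BG(\A\boxtimes\B,\C)$ to $\GBif(\A,\B;\C)$, which leaves the components of morphisms unchanged.
\end{thm}
\begin{proof}
Recall the ordinary bifunctor lemma \cite[II.3]{MacL}. Restriction to each variable is a bijection from functors $H:\T\A\times\T\B\to\T\C$ to families of functors $F(-,B):\T\A\to\T\C$ and $F(A,-):\T\B\to\T\C$ that agree on objects and satisfy
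$$F(p,B')\,F(A,q)=F(A',q)\,F(p,B)\qquad(p:A\to A',\ q:B\to B'),$$
the common value being $H(p,q)$. Moreover, a family of morphisms is natural in $(A,B)$ if and only if it is natural in each variable separately.

By \ref{prop:hom} and \ref{prop:dict}(1), the bigraded functors $\A\boxtimes\B\to\C$ are the homogeneous $H$. By \ref{prop:hom} and \ref{prop:dict}(2,3), the graded bifunctors are the families above in which each $F(-,B)$ is a homogeneous functor into $\T(\CV)$ and each $F(A,-)$ is a homogeneous functor into $\T(\CW)$. These two conditions correspond. If $H$ is homogeneous then so are its restrictions, since identities have degree $e$ and are fixed by reindexing along $1_I$. Conversely, suppose that the restrictions are homogeneous, and let $p,q$ have degrees $u,v$. Then $H(p,q)$ has degree $(u,e)(e,v)=(u,v)$, and \ref{prop:dict}(4) gives
$$H(\alpha^*p,\beta^*q)=\big(\alpha^*F(p,B')\big)\big(\beta^*F(A,q)\big)=(\alpha,\beta)^*H(p,q).$$
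Finally, by \ref{prop:hom}, the morphisms on both sides are the natural transformations whose components have degree $(e,e)$.
\end{proof}

\section{The exponential law}\label{sec:reln}

\begin{prop}\label{prop:curry}
The formulas $F(A,-)=KA$ and $F(f,B)=(Kf)_B$ define an isomorphism $K\mapsto F$ from $\LG(\A,[\B,\C])$ to $\GBif(\A,\B;\C)$, given on morphisms by $\theta_{AB}=(\theta_A)_B$.
\end{prop}
\begin{proof}
The two sides consist of the same data. That each $Kf$ is a graded transformation is the square condition of \ref{defn:bif}. Since the operations of $[\B,\C]$ are componentwise, $K$ preserves them if and only if each $F(-,B)$ is a graded functor.

By \eqref{eq:transf} with $u=e$, together with \ref{prop:hom}, $\theta_A$ is a graded transformation of grade $I$ if and only if $\theta_{AB}$ is graded-natural in $B$. Equation \eqref{eq:nat} in $[\B,\C]$, read componentwise, says that $\theta_{AB}$ is graded-natural in $A$. Composition is componentwise on both sides.
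\end{proof}

\begin{thm}[Lucyshyn-Wright]\label{thm:main}
Let $\V$ and $\W$ be monoidal categories. The constructions above extend to 2-functors
$$\GBif:\LG^\op\times\RG^\op\times\BG\to\CAT,$$
$$[-,-]:\RG^\op\times\BG\to\LG,\qquad[-,-]:\LG^\op\times\BG\to\RG,$$
in a unique way such that the isomorphisms
$$\BG(\A\boxtimes\B,\C)\;\cong\;\GBif(\A,\B;\C),$$
$$\LG(\A,[\B,\C])\;\cong\;\GBif(\A,\B;\C)\;\cong\;\RG(\B,[\A,\C])$$
of \ref{thm:bif}, \ref{prop:curry} and the mirror image of \ref{prop:curry} are 2-natural in $\A\in\LG$, $\B\in\RG$ and $\C\in\BG$.
\end{thm}
\begin{proof}
Since $\boxtimes$ is a 2-functor, $\BG(\A\boxtimes\B,\C)$ is 2-functorial in all three variables. Transport along \ref{thm:bif} gives the unique 2-functor structure on $\GBif$ for which the first isomorphism is 2-natural. Explicitly, 1-cells $P,Q,R$ send $F$ to $RF(P-,Q-)$.

In the first variable, then, $P:\A'\to\A$ sends $F$ to $F(P-,-)$ and $\theta$ to $(\theta_{PA,B})$, while a 2-cell $\xi:P\Rightarrow P'$ gives the morphism with components $F(\xi_A,B)$. Under \ref{prop:curry} these correspond to $KP$, $\theta P$ and $K\xi$. So \ref{prop:curry} is 2-natural in $\A$; that is, $[\B,\C]$ represents the 2-functor $\GBif(-,\B;\C)$.

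We now apply the Yoneda lemma with parameters \cite[\S 1.10]{Ke:Ba}: if $S:\K^\op\times\sL\to\CAT$ is a 2-functor and each $S(-,L)$ has a given representation $\K(-,EL)\cong S(-,L)$, then $E$ extends uniquely to a 2-functor for which these isomorphisms are 2-natural in $L$. Taking $S=\GBif$ and $L=(\B,\C)$ gives the assertions about $[\B,\C]$. Those about $[\A,\C]$ are their mirror image.
\end{proof}

The 2-functors of \cite[9.13, 10.3]{LW} are defined by these same uniqueness properties, so \ref{thm:func} and \ref{thm:main} together recover \cite[8.3, 10.4]{LW} exactly. The degree monoids occur only in the proofs, and none of the categories or isomorphisms in \ref{thm:main} depends on them.

\section{Appendix - Background II: Words of grades}\label{sec:words}

The following is a special case of Mac Lane's coherence theorem \cite[VII.2, XI.3]{MacL}. We prove it directly.

\begin{lem}\label{lem:words}
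Every monoidal category $\V$ has a degree monoid.
\end{lem}
\begin{proof}
Let $M$ be the free monoid on $\ob\V$. Put $|e|=I$, $|X|=X$ for a letter $X$, and $|uX|=|u|\otimes X$ for $u\neq e$. When one of its indices is $e$, define $\delta$ by \eqref{eq:D2}, which is consistent because $\ell_I=r_I$. For $t,u\neq e$, put
$$\delta_{t,X}=1,\qquad\delta_{t,uX}=a\cdot(\delta_{t,u}\otimes1).$$
If $t$, $s$ or $u$ is $e$, then by naturality of the unitors \eqref{eq:D1} reduces to the first, second or third equation of \eqref{eq:units}, respectively. Otherwise we use induction on the length of $u$. For a single letter $X$, \eqref{eq:D1} is the definition of $\delta_{s,tX}$. If \eqref{eq:D1} holds for $u$, then
\begin{align*}
a\cdot(\delta_{s,t}\otimes1)\cdot\delta_{st,uX}
&=a\cdot a\cdot\big(((\delta_{s,t}\otimes1)\cdot\delta_{st,u})\otimes1\big)
&&\text{(naturality of $a$)}\\
&=(1\otimes a)\cdot a\cdot\big((a\cdot(\delta_{s,t}\otimes1)\cdot\delta_{st,u})\otimes1\big)
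&&\text{(pentagon)}\\
&=(1\otimes a)\cdot a\cdot\big(((1\otimes\delta_{t,u})\cdot\delta_{s,tu})\otimes1\big)
&&\text{(induction)}\\
&=(1\otimes\delta_{t,uX})\cdot\delta_{s,tuX}
&&\text{(naturality of $a$)},
\end{align*}
so it holds for $uX$.
\end{proof}

\end{document}
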